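\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ghat}{\widehat{\mathfrak{g}}}
\newcommand{\sltwo}{\mathfrak{sl}(2,\C)}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rk}{rk}

\title{\bf Fusion rules among generalized Verma modules for affine Lie algebras}
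\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent For every simple Lie algebra $\g$ and every non-critical level $\ell$, we identify the intertwining operators among any three generalized Verma $\ghat$-modules with singular vectors in a tensor product at level $-\ell-2h^\vee$. When $\ell+h^\vee$ is positive rational and the Kazhdan--Lusztig equivalence holds at this dual level, they become singular vectors in a tensor product of two Weyl modules for a quantum group. For $\sltwo$ we obtain a closed formula for all the fusion rules, which take the values $0$, $1$ and $2$, and we determine exactly which $\sltwo$-homomorphisms extend to intertwining operators.
\end{abstract}

\section{Introduction}

The tensor product of two modules for a vertex operator algebra is defined by a universal property for intertwining operators (\cite{FHL}, \cite{HLZ}). So one of the first things to find out about a family of modules is its fusion rules, the dimensions of the spaces of intertwining operators. For the standard modules of an affine Lie algebra $\ghat$ these were described in \cite{TK}, \cite{FZ} and \cite{Li}. This paper concerns the generalized Verma modules $V^\lambda$ of level $\ell$, induced from the finite-dimensional irreducible $\g$-modules $M(\lambda)$. Taking the component between lowest conformal weight spaces gives a linear map
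\[
\res:\V^{V^\nu}_{V^\lambda\,V^\mu}\longrightarrow\Hom_\g(M(\lambda)\otimes M(\mu),M(\nu)),
\]
which need be neither injective nor surjective when $V^\nu$ is reducible.

McRae and Yang \cite[Theorem 6.1]{MY1} proved that $\res$ is an isomorphism for $\g=\sltwo$ and $\ell\in\N$, provided two modules $M(r')$ and $M(r'')$ determined by the submodule structure of $V^\nu$ are absent from $M(\lambda)\otimes M(\mu)$. McRae \cite[Theorem 1.1]{M} then used Knizhnik--Zamolodchikov equations to treat all $\g$ and all $\ell\neq-h^\vee$. In our setting his theorem says that $\res$ is an isomorphism if $h_\eta-h_\nu\notin\Z_+$ for every constituent $M(\eta)$ of $M(\lambda)\otimes M(\mu)$, where $h_\eta$ is the lowest conformal weight of $V^\eta$. Neither theorem gives the fusion rule when its hypothesis fails. More recently, McRae and Yang \cite{MY2} constructed the vertex algebraic tensor category containing the $V^\lambda$ for $\sltwo$ at admissible levels, identified its projective objects with quantum group tilting modules, and asked about higher rank. For general $\g$, Flake and Gruber \cite{FG} obtained monoidal structures at positive levels from those at negative levels. Their product is defined by Ringel duality rather than by intertwining operators.

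Here we remove all conditions on the three weights. Write $\kappa=\ell+h^\vee$ and $V^\lambda_\kappa=V^\lambda$. Our main result is that for every $\g$, every $\kappa\neq0$, and all $\lambda,\mu,\nu$,
\begin{equation}\label{intro1}
\V^{V_\kappa^\nu}_{V_\kappa^\lambda\,V_\kappa^\mu}\cong\Hom_{\ghat}(V^\nu_{-\kappa},V^\lambda_{-\kappa}\boxtimes V^\mu_{-\kappa}).
\end{equation}
For $\kappa\in\Q_{>0}$, the equivalence of Kazhdan and Lusztig \cite{KL} turns this into
\begin{equation}\label{intro2}
\V^{V_\kappa^\nu}_{V_\kappa^\lambda\,V_\kappa^\mu}\cong\Hom_{U_\zeta}(\Delta(\nu),\Delta(\lambda)\otimes\Delta(\mu)),
\end{equation}
where the $\Delta(\lambda)$ are the finite-dimensional Weyl modules of the quantum group at a root of unity $\zeta$. We also identify the kernel of $\res$ in these terms. Formula \eqref{intro2} holds for all $\ell\in\N$ in types $A$ and $D$, for all integers $\ell\geq2$ in type $E$, and for the fractional levels listed in Theorem \ref{KLthm}. In the remaining cases it is conditional on the Kazhdan--Lusztig equivalence, whereas \eqref{intro1} is unconditional.

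We draw three consequences. First, for all $\g$ and $\kappa$, the fusion rule is at least the multiplicity of $M(\nu)$ in $M(\lambda)\otimes M(\mu)$. Thus $\res$ is bijective as soon as it is injective, and the two criteria quoted above follow. Second, whenever \eqref{intro2} applies, every intertwining operator among standard modules lifts to the generalized Verma modules. Third, for $\sltwo$ we compute the fusion rule and the rank of $\res$ in closed form. In particular, the fusion rule $2$ occurs at every level $\ell\in\N$.

The proof rests on a finite construction of $V^\lambda\boxtimes V^\mu$. We truncate the loop module $M(\lambda)\otimes M(\mu)\otimes\C[x,x^{-1}]$ at both ends, induce from $\g[t]$ to $\ghat$, and take generalized eigenspaces of the Casimir operator. A symmetric truncation is self-dual, so the duality of Arkhipov \cite{Ar} and Soergel \cite{So} exchanges the tensor products at $\kappa$ and $-\kappa$. The construction is in the spirit of affine translation functors; see \cite{FM} and \cite{Ya} for related work. The idea of studying positive levels through negative ones goes back to Finkelberg \cite{Fi}, and is also used in \cite{Liu}, \cite{FG} and \cite{LW}. Our contribution is to show that this duality is compatible with intertwining operators among arbitrary generalized Verma modules, and to derive the fusion rules from that.

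The paper is organized in the following way. Section 2 collects facts on graded $\ghat$-modules, and Section 3 reduces intertwining operators to $\g[t]$-homomorphisms. Section 4 states the results that we quote on the dual level and on quantum groups. We prove the main theorem in Section 5 and derive the lower bound and the lifting theorem in Section 6. Section 7 treats $\sltwo$, and Section 8 contains examples.

\section{Affine Lie algebras and graded modules}

In this section we fix notation and prove two elementary lemmas.

Let $\g$ be a finite-dimensional simple complex Lie algebra with highest root $\theta$, Weyl vector $\rho$, dual Coxeter number $h^\vee$, and invariant form normalized by $\langle\theta,\theta\rangle=2$. The letters $\lambda,\mu,\nu,\eta$ denote dominant integral weights of $\g$. We write $M(\lambda)^*\cong M(\lambda^*)$ and
\[
c^\nu_{\lambda\mu}=\dim\Hom_\g(M(\lambda)\otimes M(\mu),M(\nu)).
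\]
The affine Lie algebra $\ghat=\g\otimes\C[t,t^{-1}]\oplus\C\mathbf{k}$ has $\mathbf{k}$ central and
\[
[g(m),g'(n)]=[g,g'](m+n)+m\langle g,g'\rangle\delta_{m+n,0}\mathbf{k},\qquad g(m)=g\otimes t^m.
\]
Put $\ghat_\pm=\g\otimes t^{\pm1}\C[t^{\pm1}]$ and $\g[t]=\g\oplus\ghat_+$. A module has \emph{shifted level} $\kappa$ if $\mathbf{k}$ acts by $\ell=\kappa-h^\vee$. We always assume $\kappa\neq0$.

By a \emph{graded module} we mean a $\ghat$-module $W=\bigoplus_{n\in\Z}W(n)$ of shifted level $\kappa$ such that $g(m)W(n)\subseteq W(n-m)$, each $W(n)$ is finite dimensional, and $W(n)=0$ for $n\ll0$. Gradings on $\g[t]$-modules follow the same sign convention, and $\Hom^0$ denotes degree-preserving homomorphisms. The contragredient $W'=\bigoplus W(n)^*$ has the action $\langle g(m)w',w\rangle=-\langle w',g(-m)w\rangle$.

The Sugawara operator $L(0)$ preserves degrees and satisfies $[L(0),g(m)]=-mg(m)$. So the Casimir operator $\Gamma$, defined as $L(0)-n$ on $W(n)$, commutes with $\ghat$. Its generalized eigenspaces give a decomposition into graded submodules
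\[
W=\bigoplus_{h\in\C}W^{[h]},
\]
and each functor $W\mapsto W^{[h]}$ is exact. We say that $W$ has \emph{type $h$} if $W=W^{[h]}$. In this case $W(n)$ is the generalized $L(0)$-eigenspace with eigenvalue $h+n$. Hence $\ghat$-homomorphisms between modules of the same type preserve degrees, and those between modules whose types are incongruent modulo $\Z$ vanish. Shifting the grading changes the type by an integer. Let $\CC_\kappa$ be the category of finite direct sums of graded modules, each of a single type, with all $\ghat$-homomorphisms as morphisms.

For a finite-dimensional graded $\g[t]$-module $E$, let $\mathbf{k}$ act by $\kappa-h^\vee$ and set
\[
\Ind_\kappa E=U(\ghat)\otimes_{U(\g[t]\oplus\C\mathbf{k})}E\cong U(\ghat_-)\otimes E.
\]
This is an exact functor of $E$. Taking $E=M(\eta)$ in degree $0$ gives the generalized Verma module $V^\eta_\kappa$, with maximal proper submodule $J(\eta)$ and irreducible quotient $L(\eta)$. Placing $M(\eta)$ in degree $n$ instead gives a module $V^\eta_\kappa\langle n\rangle$ of type $h_\eta-n$, where
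\[
h_\eta=\frac{\langle\eta,\eta+2\rho\rangle}{2\kappa}.
\]
The symbol $h_\eta$ always refers to $\kappa$, so $V^\eta_{-\kappa}$ has type $-h_\eta$.

Let $J(\nu)^{\ghat_+}$ be the space of vectors in $J(\nu)$ killed by $\ghat_+$. If it contains a copy of $M(\eta)$ in degree $n$, then
\begin{equation}\label{resonance}
h_\eta-h_\nu=n\in\Z_+.
\end{equation}
This is impossible for $\kappa\notin\Q$. In that case all $V^\nu_\kappa$ are irreducible and $V^\nu_\kappa\cong(V^{\nu^*}_\kappa)'$.

A \emph{Verma flag} is a finite filtration by graded submodules with quotients of the form $V^\eta_\kappa\langle n\rangle$. Let $\CM_\kappa$ be the category of graded modules having a Verma flag, with degree-preserving homomorphisms.

\begin{lemma}\label{flags}
A graded module is in $\CM_\kappa$ if and only if it is graded free of finite rank over $U(\ghat_-)$. The category $\CM_\kappa$ contains every $\Ind_\kappa E$ and is closed under direct summands and kernels of surjections.
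\end{lemma}
\begin{proof}
Modules with a Verma flag are free by the Poincar\'e--Birkhoff--Witt theorem. Conversely, let $W\neq0$ have a finite homogeneous $U(\ghat_-)$-basis. Its lowest non-zero component $W(n)$ is killed by $\ghat_+$ and is spanned by the basis vectors of degree $n$. It therefore generates a copy of $\Ind_\kappa W(n)$ with a free quotient of smaller rank, and induction gives a Verma flag. The summands and kernels in question are finitely generated graded projective $U(\ghat_-)$-modules. They are free because $U(\ghat_-)$ is a connected graded algebra.
\end{proof}

We call a homomorphism $\varphi:V^\nu_\kappa\to W$ \emph{degenerate} if $\varphi(M(\nu))\subseteq\ghat_-W$.

\begin{lemma}\label{degenerate}
Suppose $W\in\CM_\kappa$ has type $h_\nu$. The following are equivalent for $\varphi:V^\nu_\kappa\to W$:
\begin{enumerate}
\item[(i)] $\varphi$ is not degenerate.
\item[(ii)] $\varphi$ is injective with cokernel in $\CM_\kappa$.
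\item[(iii)] $\psi\varphi\neq0$ for some homomorphism $\psi:W\to(V^{\nu^*}_\kappa)'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition (i) says that $M(\nu)\to W/\ghat_-W$ is injective. If it holds, a basis of $\varphi(M(\nu))$ extends to a homogeneous $U(\ghat_-)$-basis of $W$, which gives (ii). If (ii) holds, then $\varphi$ splits over $U(\ghat_-)$, which gives (i).

By transposition and the universal property of $V^{\nu^*}_\kappa$, restriction to degree $0$ identifies the maps $\psi$ with the $\g$-homomorphisms $(W/\ghat_-W)(0)\to M(\nu)$. Also, $\psi\varphi=0$ exactly when it vanishes on $M(\nu)$. So (i) and (iii) are equivalent by complete reducibility over $\g$.
\end{proof}

\section{Intertwining operators and tensor products}

In this section we recall how intertwining operators are determined by their restrictions to lowest weight spaces. The module $V^0_\kappa$ is a vertex operator algebra \cite{FZ}, and the objects of $\CC_\kappa$ on which $L(0)$ is semisimple are $V^0_\kappa$-modules. We use the definition of intertwining operator in \cite{FHL}, and write $\V^{W_3}_{W_1\,W_2}$ for the space of those of type $\binom{W_3}{W_1\,W_2}$. We abbreviate
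\[
\V^\nu_{\lambda\mu}=\V^{V^\nu_\kappa}_{V^\lambda_\kappa\,V^\mu_\kappa},\qquad\CN^\nu_{\lambda\mu}=\dim\V^\nu_{\lambda\mu}.
\]

Suppose $W$ has type $h$ and $L(0)$ is semisimple on $W$. For an intertwining operator $\Y$ of type $\binom{W}{V^\lambda_\kappa\,V^\mu_\kappa}$ and for $u\in M(\lambda)$, $v\in M(\mu)$, we have
\[
\Y(u,x)v=\sum_{n\in\Z}\Y_n(u\otimes v)\,x^{n+h-h_\lambda-h_\mu},\qquad\Y_n:M(\lambda)\otimes M(\mu)\to W(n).
\]
The commutator formula gives
\begin{equation}\label{comm}
g(m)\Y_n(u\otimes v)=\Y_{n-m}(gu\otimes v+\delta_{m,0}\,u\otimes gv)\qquad(g\in\g,\ m\geq0).
\end{equation}
When $W=V^\nu_\kappa$, the map of the introduction is $\res(\Y)=\Y_0$. We use the following extension theorem \cite[Theorem 6.2]{MY1}, stated for all non-critical levels in \cite[Section 3]{M}.

\begin{thm}\label{extension}
The map $\Y\mapsto(\Y_n)_{n\in\Z}$ is an isomorphism from $\V^W_{V^\lambda_\kappa\,V^\mu_\kappa}$ onto the space of families of linear maps $\Y_n:M(\lambda)\otimes M(\mu)\to W(n)$ satisfying \eqref{comm}.
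\end{thm}

For any $W\in\CC_\kappa$, let $\overline W$ be the product of its generalized $L(0)$-eigenspaces, and put
\[
I_{\lambda\mu}(W)=\Hom_{\g[t]}(M(\lambda)_1\otimes M(\mu)_0,\overline W),
\]
where the subscripts indicate evaluation modules at $t=1$ and $t=0$. If $W$ has type $h$, taking components identifies $I_{\lambda\mu}(W)$ with the space of families satisfying \eqref{comm}.

\begin{defn}
The \emph{tensor product} $V^\lambda_\kappa\boxtimes V^\mu_\kappa$ is an object of $\CC_\kappa$ representing the functor $I_{\lambda\mu}$.
\end{defn}

\begin{rema}\label{coinvariants}
This is the usual tensor product. Place $V^\lambda_\kappa$, $V^\mu_\kappa$, $W'$ at the points $1,0,\infty$ of the projective line. Since the first two modules are induced, the coinvariants of $V^\lambda_\kappa\otimes V^\mu_\kappa\otimes W'$ under $\g\otimes\C[t,t^{-1},(t-1)^{-1}]$ equal the coinvariants of $M(\lambda)_1\otimes M(\mu)_0\otimes W'$ under $\g[t]$ (see \cite[Section 9]{KL}). Here $g\otimes t^m$ acts on $W'$ by $g(-m)$. As $(W')^*=\overline W$, the dual of the space of three-point coinvariants is $I_{\lambda\mu}(W)$, naturally in $W$.
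\end{rema}

\section{The dual level and quantum groups}

In this section we state the two equivalences of categories that we need. Let $\sigma$ be the Chevalley involution of $\g$, extended to $\ghat$ by $g(m)\mapsto\sigma(g)(m)$. For a finite-dimensional graded $\g[t]$-module $E$, let $E^\dagger$ be the dual $\g[t]$-module twisted by $\sigma$, graded by $E^\dagger(n)=E(-n)^*$. Note that $M(\eta)^\dagger\cong M(\eta)$.

\begin{thm}[{\cite{Ar}, \cite[Corollary 2.3]{So}}]\label{AS}
There is a $\C$-linear contravariant equivalence $D:\CM_\kappa\to\CM_{-\kappa}$ such that $D$ and its inverse preserve short exact sequences, and
\[
D(\Ind_\kappa E)\cong\Ind_{-\kappa}E^\dagger
\]
for every finite-dimensional graded $\g[t]$-module $E$.
\end{thm}

\begin{rema}
Soergel's result concerns a $\Z$-graded Lie algebra with a semi-infinite character $\gamma$, and its modules that are graded free of finite rank over the negative part. His functor takes the module induced from $E$ to the one induced from $\C_{-\gamma}\otimes E^*$. For $\ghat$ graded by powers of $t$, the trace of $\operatorname{ad}g(1)\operatorname{ad}g'(-1)$ on $\g\oplus\C\mathbf{k}$ is $2h^\vee\langle g,g'\rangle$. So $\gamma(\g)=0$ and $\gamma(\mathbf{k})=2h^\vee$, and level $\ell$ goes to $-\ell-2h^\vee$. Every object of $\CM_{\pm\kappa}$ is a quotient of an induced module with kernel in $\CM_{\pm\kappa}$, so the equivalence restricts to these subcategories. We have composed it with the twist by $\sigma$.
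\end{rema}

\begin{lemma}\label{types}
For $W\in\CM_\kappa$ we have $D(W^{[h]})\cong(DW)^{[-h]}$.
\end{lemma}
\begin{proof}
The module $W^{[h]}$ has a Verma flag with quotients $V^\eta_\kappa\langle n\rangle$ such that $h_\eta-n=h$. So $D(W^{[h]})$ has one with quotients $V^\eta_{-\kappa}\langle-n\rangle$, all of type $-h_\eta+n=-h$. Now apply $D$ to the finite direct sum $W=\bigoplus_hW^{[h]}$.
\end{proof}

For the rest of the section let $\kappa\in\Q_{>0}$, and let $e$ be its numerator in lowest terms. Put $\zeta=\exp(-\pi i/(r^\vee\kappa))$, where $r^\vee$ is the lacing number of $\g$. Let $U_\zeta$ be Lusztig's quantum group with divided powers. All $U_\zeta$-modules will be finite dimensional and of type $1$.

The Weyl module $\Delta(\nu)$ has the character of $M(\nu)$, and $\Hom(\Delta(\nu),Y)$ is the space of singular vectors of weight $\nu$ in $Y$. With $\nabla(\nu)=\Delta(\nu^*)^*$,
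\begin{equation}\label{orth}
\dim\Hom(\Delta(\eta),\nabla(\nu))=\delta_{\eta,\nu},\qquad\Ext^1(\Delta(\eta),\nabla(\nu))=0.
\end{equation}
A module is \emph{tilting} if it has both a $\Delta$-filtration and a $\nabla$-filtration. Tilting modules are closed under tensor products and summands, and are determined by their characters. The indecomposable ones $T(\eta)$ are indexed by their highest weights. See \cite{APW}, \cite{An} and \cite{Sa} for these facts. By \eqref{orth}, if $T$ is tilting then
\begin{equation}\label{tiltinghom}
\dim\Hom(\Delta(\nu),T)=\text{the coefficient of }\operatorname{ch}M(\nu)\text{ in }\operatorname{ch}T.
\end{equation}

Let $\rk_\nu(Y)$ be the rank of the composition pairing
\begin{equation}\label{pairing}
\Hom(Y,\nabla(\nu))\times\Hom(\Delta(\nu),Y)\longrightarrow\Hom(\Delta(\nu),\nabla(\nu))\cong\C.
\end{equation}
It is additive on direct sums, and it is well known that
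\begin{equation}\label{ranks}
\rk_\nu(\Delta(\eta))=\rk_\nu(T(\eta))=\delta_{\eta,\nu}.
\end{equation}
Indeed, the case $\eta=\nu$ is clear from highest weight spaces, and the remaining statement for $\Delta(\eta)$ follows from \eqref{orth}. By \eqref{orth} again, both maps in a composition $\Delta(\nu)\to T(\eta)\to\nabla(\nu)$ factor through $T(\nu)$. If the composition is non-zero, the resulting endomorphism $T(\nu)\to T(\eta)\to T(\nu)$ is non-zero on the highest weight line. It is then invertible, so $\eta=\nu$.

Let $\mathcal{O}_{-\kappa}$ be the category of finite-length objects of $\CC_{-\kappa}$; it contains every $V^\eta_{-\kappa}$. The Kazhdan--Lusztig tensor product $W_1\mathbin{\dot\otimes}W_2$ in $\mathcal{O}_{-\kappa}$ represents the functor sending $W$ to the dual of the three-point coinvariants of $W_1\otimes W_2\otimes W'$ (\cite[Section 13]{KL}).

\begin{defn}
We say that $\kappa\in\Q_{>0}$ satisfies (KL) if there is a $\C$-linear tensor equivalence $F$ from $(\mathcal{O}_{-\kappa},\dot\otimes)$ to the category of $U_\zeta$-modules, taking $V^\eta_{-\kappa}$ to $\Delta(\eta)$ and contragredients to duals.
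\end{defn}

\begin{thm}[\cite{KL}]\label{KLthm}
Condition {\rm(KL)} holds if $\g$ has type $A$ or $D$ and $e\geq h^\vee$, or if $\g$ has type $E$ and $e\geq h^\vee+2$.
\end{thm}

We take this range of levels from \cite[Section 1.2 and Lemma 7.1(3)]{LW}, where the rigidity theorem of \cite{EP} is also used. For non-simply-laced $\g$, the equivalence is stated for large $e$ in \cite{Lu}, and a proof at all admissible levels is announced in \cite{LW}. Some authors use $\zeta^{-1}$ in place of $\zeta$, which changes none of the dimensions or ranks below.

\section{The main theorem on intertwining operators}

In this section $\g$ is arbitrary and $\kappa$ is any non-zero complex number. Our main result is:

\begin{thm}\label{main}
Let $\lambda,\mu,\nu$ be any dominant integral weights of $\g$.
\begin{enumerate}
\item There is a linear isomorphism
\[
\V^\nu_{\lambda\mu}\cong\Hom_{\ghat}(V^\nu_{-\kappa},V^\lambda_{-\kappa}\boxtimes V^\mu_{-\kappa}),
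\]
under which the kernel of $\res$ corresponds to the degenerate homomorphisms.
\item If $\kappa\in\Q_{>0}$ satisfies {\rm(KL)}, there is a linear isomorphism
\[
\V^\nu_{\lambda\mu}\cong\Hom_{U_\zeta}(\Delta(\nu),\Delta(\lambda)\otimes\Delta(\mu)),
\]
under which the kernel of $\res$ corresponds to the right radical of \eqref{pairing}. In particular, $\res$ has rank $\rk_\nu(\Delta(\lambda)\otimes\Delta(\mu))$.
\end{enumerate}
\end{thm}

To prove this, we first construct the tensor product. Consider the graded $\g[t]$-module
\[
\mathcal{E}=M(\lambda)\otimes M(\mu)\otimes\C[x,x^{-1}],\qquad\deg x^n=n,
\]
with the action
\[
g(m)(u\otimes v\otimes x^n)=(gu\otimes v+\delta_{m,0}\,u\otimes gv)\otimes x^{n-m}\qquad(m\geq0).
\]
A family satisfying \eqref{comm} is the same as an element of $\Hom^0_{\g[t]}(\mathcal{E},W)$. The components of degree at most $b$ form a submodule $\mathcal{E}_{\leq b}$, so we have finite-dimensional subquotients
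\[
E[a,b]=\mathcal{E}_{\leq b}/\mathcal{E}_{\leq a-1}.
\]
Given $h\in\C$, choose $N\in\N$ such that
\begin{equation}\label{bound}
N\geq|h_\eta-h|\quad\text{whenever }c^\eta_{\lambda\mu}\neq0,
\end{equation}
and define
\[
X^h_\kappa=(\Ind_\kappa E[-N,N])^{[h]}\in\CM_\kappa.
\]

\begin{thm}\label{construction}
For graded modules $W$ of type $h$ there are natural isomorphisms
\begin{equation}\label{represent}
I_{\lambda\mu}(W)\cong\Hom^0_{\g[t]}(E[-N,N],W)\cong\Hom_{\ghat}(X^h_\kappa,W),
\end{equation}
the first being $(\Y_n)_{n\in\Z}\mapsto(\Y_n)_{|n|\leq N}$. Consequently the tensor product exists, and
\[
V^\lambda_\kappa\boxtimes V^\mu_\kappa\cong\bigoplus_hX^h_\kappa,
\]
where $h$ runs over representatives of $\C/\Z$. It has a finite filtration by generalized Verma modules in which $V^\eta_\kappa$ occurs $c^\eta_{\lambda\mu}$ times.
\end{thm}
\begin{proof}
Filtering $E[a,b]$ by degree gives a Verma flag of $\Ind_\kappa E[a,b]$ in which $V^\eta_\kappa\langle n\rangle$ occurs $c^\eta_{\lambda\mu}$ times for each $a\leq n\leq b$. This quotient has type $h$ exactly when $n=h_\eta-h$. By \eqref{bound},
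\begin{equation}\label{vanish}
(\Ind_\kappa E[a,b])^{[h]}=0\quad\text{if }a>N\text{ or }b<-N.
\end{equation}

Now let $a\leq-N$ and $b\geq N$, and consider the maps
\[
E[-N,N]\twoheadleftarrow E[a,N]\hookrightarrow E[a,b].
\]
The surjection has kernel $E[a,-N-1]$ and the injection has cokernel $E[N+1,b]$. By \eqref{vanish}, the exact functor $(\Ind_\kappa\,\cdot\,)^{[h]}$ turns both maps into isomorphisms. Since $W$ has type $h$, Frobenius reciprocity gives
\[
\Hom^0_{\g[t]}(E,W)\cong\Hom^0_{\ghat}(\Ind_\kappa E,W)\cong\Hom_{\ghat}((\Ind_\kappa E)^{[h]},W),
\]
naturally in $E$ and $W$. This proves the second isomorphism in \eqref{represent}. It also shows that both maps
\begin{equation}\label{stable}
\Hom^0_{\g[t]}(E[-N,N],W)\longrightarrow\Hom^0_{\g[t]}(E[a,N],W)\longleftarrow\Hom^0_{\g[t]}(E[a,b],W)
\end{equation}
are bijective.

Choose $a\leq-N$ so that $W(n)=0$ for $n<a$. Then
\[
I_{\lambda\mu}(W)=\Hom^0_{\g[t]}(\mathcal{E},W)=\varprojlim_{b\geq N}\Hom^0_{\g[t]}(E[a,b],W).
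\]
By \eqref{stable}, every family in $I_{\lambda\mu}(W)$ has $\Y_n=0$ for $n<-N$, and $(\Y_n)_{n\in\Z}\mapsto(\Y_n)_{|n|\leq N}$ is a bijection onto $\Hom^0_{\g[t]}(E[-N,N],W)$. This map does not depend on $a$ and is natural in $W$, so \eqref{represent} is proved.

In the Verma flag of $X^h_\kappa$, the module $V^\eta_\kappa$ occurs $c^\eta_{\lambda\mu}$ times if $h_\eta\in h+\Z$, and does not occur otherwise. So the direct sum in the statement is finite and has the asserted filtration. It represents $I_{\lambda\mu}$ on $\CC_\kappa$, because every object of $\CC_\kappa$ decomposes functorially according to the classes of its $L(0)$-eigenvalues in $\C/\Z$.
\end{proof}

\begin{rema}
The existence of tensor products of $C_1$-cofinite modules is known in general \cite{Mi}, and at negative levels the filtration is due to Kazhdan and Lusztig \cite{KL}. We need the explicit form of $X^h_\kappa$, which treats $\kappa$ and $-\kappa$ alike.
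\end{rema}

\begin{thm}\label{duality}
For all $h\in\C$ we have $D(X^h_\kappa)\cong X^{-h}_{-\kappa}$.
\end{thm}
\begin{proof}
Choose nondegenerate bilinear forms on $M(\lambda)$ and $M(\mu)$ satisfying $(\sigma(g)u,u')=-(u,gu')$. Define a nondegenerate form on $E[-N,N]$ by
\[
(u\otimes v\otimes x^n,\,u'\otimes v'\otimes x^{n'})=\delta_{n+n',0}\,(u,u')(v,v').
\]
We claim that $(\sigma(g)(m)y,y')=-(y,g(m)y')$ for $m\geq0$ and for $y,y'$ of degrees $n,n'\in[-N,N]$. Both sides vanish unless $n+n'=m$. In that case $n-m=-n'$ and $n'-m=-n$ lie in $[-N,N]$, so the truncation affects neither side. The claim then follows from the invariance of the forms on $M(\lambda)$ and $M(\mu)$.

Thus $E[-N,N]^\dagger\cong E[-N,N]$. By Theorem \ref{AS} and Lemma \ref{types},
\[
D(X^h_\kappa)\cong(\Ind_{-\kappa}E[-N,N])^{[-h]}.
\]
Condition \eqref{bound} is unchanged when $(\kappa,h)$ is replaced by $(-\kappa,-h)$, so the right side is $X^{-h}_{-\kappa}$.
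\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Put $h=h_\nu$. Theorems \ref{extension}, \ref{construction}, \ref{AS} and \ref{duality} give
\[
\V^\nu_{\lambda\mu}\cong\Hom_{\ghat}(X^h_\kappa,V^\nu_\kappa)\cong\Hom_{\ghat}(V^\nu_{-\kappa},X^{-h}_{-\kappa})=\Hom_{\ghat}(V^\nu_{-\kappa},V^\lambda_{-\kappa}\boxtimes V^\mu_{-\kappa}).
\]
In the middle step we have used that homomorphisms between modules of the same type preserve degrees.

Let $\Phi:X^h_\kappa\to V^\nu_\kappa$ correspond to $\Y$. Its image is $U(\ghat_-)\sum_{0\leq n\leq N}\operatorname{Im}\Y_n$, whose degree $0$ component is $\operatorname{Im}\Y_0$. So $\res(\Y)\neq0$ if and only if $\Phi$ is surjective. By Lemma \ref{flags} and Theorem \ref{AS}, this holds if and only if $D\Phi$ is injective with cokernel in $\CM_{-\kappa}$. By Lemma \ref{degenerate}, that means $D\Phi$ is not degenerate. This proves (1).

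Now assume (KL). The filtration in Theorem \ref{construction} shows that $V^\lambda_{-\kappa}\boxtimes V^\mu_{-\kappa}$ lies in $\mathcal{O}_{-\kappa}$. By Remark \ref{coinvariants}, it represents the same functor on $\mathcal{O}_{-\kappa}$ as $V^\lambda_{-\kappa}\mathbin{\dot\otimes}V^\mu_{-\kappa}$. So the two are isomorphic, and
\begin{equation}\label{Fproduct}
F(V^\lambda_{-\kappa}\boxtimes V^\mu_{-\kappa})\cong\Delta(\lambda)\otimes\Delta(\mu).
\end{equation}
Applying $F$ to (1) gives the isomorphism in (2). Since $F((V^{\nu^*}_{-\kappa})')\cong\nabla(\nu)$, Lemma \ref{degenerate}(iii) shows that the degenerate homomorphisms correspond to the right radical of \eqref{pairing}.
\end{proof}

\section{A lower bound and a lifting theorem}

In this section we compare $\CN^\nu_{\lambda\mu}$ with $c^\nu_{\lambda\mu}$. The first result does not use (KL).

\begin{thm}\label{lower}
For all $\g$, all $\kappa\neq0$ and all $\lambda,\mu,\nu$, we have $\CN^\nu_{\lambda\mu}\geq c^\nu_{\lambda\mu}$. Hence $\res$ is an isomorphism if and only if it is injective. In particular, it is an isomorphism if
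\begin{equation}\label{criterion}
\Hom_\g(M(\lambda)\otimes M(\mu),J(\nu)^{\ghat_+})=0.
\end{equation}
\end{thm}
\begin{proof}
Fix $N$ satisfying \eqref{bound} for the given $\kappa$ and $h=h_\nu$, and put $E=E[-N,N]$. For $z\in\C^\times$, let
\[
H_z=\Hom^0_{\g[t]}(E,V^\nu_z).
\]
Then $\dim H_\kappa=\CN^\nu_{\lambda\mu}$ by \eqref{represent}. Under the identification $V^\nu_z=U(\ghat_-)\otimes M(\nu)$, the matrix entries of each $g(m)$ are polynomials in $z$. Only the modes with $0\leq m\leq N$ impose conditions. So $H_z$ is the kernel of a finite matrix that is polynomial in $z$, and its dimension takes its minimum value for all but finitely many $z$.

If $z\notin\Q$, then $V^\nu_z\cong(V^{\nu^*}_z)'$. Transposition then identifies $H_z$ with $\Hom^0_{\g[t^{-1}]}(V^{\nu^*}_z,E')$, where $E'=\bigoplus E(n)^*$ has the contragredient action of $\g[t^{-1}]$. Since $V^{\nu^*}_z=U(\g[t^{-1}])\otimes_{U(\g)}M(\nu^*)$, this space is $\Hom_\g(M(\nu^*),E(0)^*)$, of dimension $c^\nu_{\lambda\mu}$. Thus the minimum is $c^\nu_{\lambda\mu}$, which proves the first two assertions.

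Finally, suppose $\Y\neq0$ and $\Y_0=0$, and take the least $n$ with $\Y_n\neq0$. By \eqref{comm}, $\Y_n$ is a $\g$-homomorphism whose image is killed by $\ghat_+$. As $n>0$, this image generates a proper submodule. So \eqref{criterion} fails.
\end{proof}

\begin{rema}
By \eqref{resonance}, the hypothesis of \cite{M} quoted in the introduction implies \eqref{criterion}. So does the hypothesis of \cite[Theorem 6.1]{MY1}, since there $J(r)^{\ghat_+}\cong M(r')$.
\end{rema}

\begin{thm}\label{lifting}
Suppose $\kappa\in\Q_{>0}$ satisfies {\rm(KL)} and $\Delta(\lambda)\otimes\Delta(\mu)$ is tilting. Then $V^\lambda_\kappa\boxtimes V^\mu_\kappa$ is projective in $\CC_\kappa$, and for every $\nu$:
\begin{enumerate}
\item $\CN^\nu_{\lambda\mu}=c^\nu_{\lambda\mu}$.
\item The rank of $\res$ is the multiplicity of $T(\nu)$ as a summand of $\Delta(\lambda)\otimes\Delta(\mu)$.
\item The natural map $\V^\nu_{\lambda\mu}\to\V^{L(\nu)}_{V^\lambda_\kappa\,V^\mu_\kappa}$ is surjective.
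\end{enumerate}
\end{thm}
\begin{proof}
Parts (1) and (2) follow from Theorem \ref{main}, \eqref{tiltinghom} and \eqref{ranks}, and (3) follows from projectivity. To prove projectivity, it suffices to split any surjection $\pi:Z\to X^h_\kappa$ with $Z$ of type $h$.

Lift a finite set of homogeneous generators of $X^h_\kappa$ to homogeneous vectors of $Z$. These generate a finite-dimensional graded $\g[t]$-submodule $E\subseteq Z$. Put $Q=(\Ind_\kappa E)^{[h]}$. The composition $Q\to Z\to X^h_\kappa$ is surjective, and its kernel $K$ lies in $\CM_\kappa$ by Lemma \ref{flags}. Applying $D$ gives an exact sequence of modules of type $-h$,
\[
0\longrightarrow X^{-h}_{-\kappa}\longrightarrow DQ\longrightarrow DK\longrightarrow0.
\]
By \eqref{Fproduct}, $F(X^{-h}_{-\kappa})$ is tilting, while $F(DK)$ has a $\Delta$-filtration. So the sequence splits by \eqref{orth}. Hence $Q\to X^h_\kappa$ splits, and so does $\pi$.
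\end{proof}

\begin{rema}
Let $\g$ be simply laced, and let $\ell\in\N$ be in the range of Theorem \ref{KLthm}. By the linkage principle, $\Delta(\lambda)$ is irreducible, hence tilting, when $\langle\lambda,\theta\rangle\leq\ell+1$. So the theorem applies whenever $L(\lambda)$ and $L(\mu)$ are standard. By (3), every intertwining operator among standard modules is then induced by one among the corresponding generalized Verma modules.
\end{rema}

\section{Fusion rules for $\widehat{\sltwo}$}

In this section $\g=\sltwo$, and weights are non-negative integers, so that $\dim M(p)=p+1$. We take $\kappa\in\Q_{>0}$ with numerator $e\geq2$. For $\ell\in\N$, this means $e=\ell+2$. Given $p,q\in\N$, write
\[
p+1=ae+s,\qquad q+1=be+s',\qquad0\leq s,s'<e.
\]
Define
\[
\mathcal{F}(s,s')=\{n\in\Z\ :\ |s-s'|<n<\min(s+s',\,2e-s-s'),\ \ n+s+s'\text{ odd}\}.
\]
This is a subset of $\{1,\dots,e-1\}$, and it is empty if $ss'=0$. For $j\in\Z$, put
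\[
d_j=\begin{cases}
|s-s'|&\text{if }j\leq a+b\text{ and }a+b-j\text{ is even},\\
e-|s-s'|&\text{if }j\leq a+b\text{ and }a+b-j\text{ is odd},\\
\max(s+s'-e,0)&\text{if }j=a+b+1,\\
0&\text{if }j>a+b+1.
\end{cases}
\]

\begin{thm}\label{sl2}
Let $p,q,r\in\N$.
\begin{enumerate}
\item The fusion rule is
\[
\CN^r_{pq}=\begin{cases}
c^r_{pq}+1&\text{if }(a+b)e-r-1\in\mathcal{F}(s,s'),\\
c^r_{pq}&\text{otherwise}.
\end{cases}
\]
It equals $2$ exactly when the first case holds and $a,b\geq1$.
\item Suppose $c^r_{pq}=1$, and write $r+1=je-n$ with $0\leq n<e$. If $0<n<d_j$, then $\res=0$. Otherwise $\res$ is surjective.
\end{enumerate}
\end{thm}

For the proof we label modules by highest weight plus one, writing $\Delta_R=\Delta(R-1)$ and $T_R=T(R-1)$. We use the following standard facts about quantum $\sltwo$ (see for example \cite{AT}).
\begin{enumerate}
\item[(a)] $\Delta_R=T_R$ if $R<e$ or $e\mid R$. For $j\geq1$ and $0<n<e$ there is an exact sequence
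\begin{equation}\label{Tseq}
0\longrightarrow\Delta_{je+n}\longrightarrow T_{je+n}\longrightarrow\Delta_{je-n}\longrightarrow0.
\end{equation}
\item[(b)] The indecomposable projective modules are the $T_R$ with $R\geq e$, and the projective modules form a tensor ideal. Each $\Delta_R$ is indecomposable, and it is projective only if $e\mid R$.
\item[(c)] $\Hom(\Delta_R,\Delta_{R'})$ is one-dimensional if $R=R'$, or if $(R,R')=(je-n,je+n)$ with $j\geq1$ and $0<n<e$. Otherwise it is zero.
\end{enumerate}
Put $A=p+1$ and $B=q+1$. By the Clebsch--Gordan formula, $c^r_{pq}$ is $1$ if $r+1$ belongs to
\[
\mathcal{S}=\{R\in\Z\ :\ |A-B|<R<A+B,\ \ R+A+B\text{ odd}\},
\]
and is $0$ otherwise. Tensor products of indecomposable modules for quantum $\sltwo$ at $\zeta=\exp(\pi i/e)$ were computed in \cite{BGT}. We include a short proof of the case that we need.

\begin{prop}\label{decomp}
There is an isomorphism
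\begin{equation}\label{decompeq}
\Delta_A\otimes\Delta_B\cong\bigoplus_{n\in\mathcal{F}(s,s')}\Delta_{(a+b)e+n}\ \oplus\ \bigoplus_{j\geq1}\ \bigoplus_{\substack{0\leq n<d_j\\ je+n\in\mathcal{S}}}T_{je+n}.
\end{equation}
Each $R\in\mathcal{S}$ labels exactly one summand, except for those $R=je-n$ with $0<n<d_j$, which label none.
\end{prop}
\begin{proof}
We first compare characters. Let $O_j$ be the open interval $(je-d_j,je+d_j)$. For $j\leq a+b$ we have $d_j+d_{j-1}=e$, so these intervals are adjacent. Their endpoints are the numbers $(a+b)e\pm(s-s')-2ke$ for $k\in\N$. All of these have the parity of $A+B$, so none is in $\mathcal{S}$, and $|A-B|$ is one of them. The elements of $\mathcal{S}$ above the last endpoint $(a+b)e+|s-s'|$ consist of $(a+b)e+\mathcal{F}(s,s')$, together with the integers of the correct parity in $O_{a+b+1}$.

Hence $\mathcal{S}$ is the disjoint union of $(a+b)e+\mathcal{F}(s,s')$ and the sets $\mathcal{S}\cap O_j$ for $j\geq1$, and each $\mathcal{S}\cap O_j$ is symmetric about $je$. By (a), the two sides of \eqref{decompeq} have the same character. The assertion about labels also follows.

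Projective modules are tilting, so they are determined by their characters. It remains to show that
\begin{equation}\label{stabledecomp}
\Delta_A\otimes\Delta_B\cong\bigoplus_{n\in\mathcal{F}(s,s')}\Delta_{(a+b)e+n}\oplus(\text{a projective module}).
\end{equation}
If $ss'=0$, one factor is projective and $\mathcal{F}(s,s')$ is empty, so this holds. For $ss'\neq0$ we use induction on $a+b$. If $a=b=0$, both sides of \eqref{decompeq} are tilting and have the same character, so they are isomorphic.

Otherwise we may assume by symmetry that $a\geq1$. Tensoring \eqref{Tseq} with $\Delta_B$ gives an exact sequence with projective middle term,
\[
0\longrightarrow\Delta_A\otimes\Delta_B\longrightarrow T_A\otimes\Delta_B\longrightarrow\Delta_{(a-1)e+(e-s)}\otimes\Delta_B\longrightarrow0.
\]
Since $\min(s+s',2e-s-s')=e-|e-s-s'|$, we have $\mathcal{F}(e-s,s')=e-\mathcal{F}(s,s')$. So by induction the last term is $\bigoplus_n\Delta_{(a+b)e-n}\oplus P$, where $n$ runs over $\mathcal{F}(s,s')$ and $P$ is projective. By \eqref{Tseq}, this module is also a quotient of the projective module $\bigoplus_nT_{(a+b)e+n}\oplus P$, with kernel $\bigoplus_n\Delta_{(a+b)e+n}$.

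By Schanuel's lemma, $\Delta_A\otimes\Delta_B$ and $\bigoplus_n\Delta_{(a+b)e+n}$ become isomorphic after adding projective summands. The $\Delta_{(a+b)e+n}$ are indecomposable and not projective, so the Krull--Schmidt theorem gives \eqref{stabledecomp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sl2}]
Put $R=r+1$. By Theorems \ref{KLthm} and \ref{main},
\[
\CN^r_{pq}=\dim\Hom(\Delta_R,\Delta_A\otimes\Delta_B).
\]
By \eqref{tiltinghom} and (c), each summand in \eqref{decompeq} contributes the coefficient of $\operatorname{ch}\Delta_R$ in its character, except that $\Delta_{(a+b)e+n}$ contributes an extra $1$ when $R=(a+b)e-n$. This gives the formula in (1).

Suppose $R=(a+b)e-n$ with $n\in\mathcal{F}(s,s')$, and assume by symmetry that $A\geq B$, so that $a\geq b$. Then $R+A+B$ is odd and $R<A+B$. So $R\in\mathcal{S}$ if and only if $R>A-B$, that is, $n<2be-s+s'$. This holds if $b\geq1$, since $n<2e-s-s'$. It fails if $b=0$, since $n>|s-s'|$. This completes (1).

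By Theorem \ref{main} and \eqref{ranks}, the rank of $\res$ is the number of summands of \eqref{decompeq} labeled by $R$. So (2) follows from Proposition \ref{decomp}.
\end{proof}

\section{Examples and counterexamples}

In this section we give examples to which neither \cite[Theorem 6.1]{MY1} nor \cite[Theorem 1.1]{M} applies. In the first three, $\g=\sltwo$ and $\ell\in\N$.

\begin{exam}
Take $p=q=\ell+2$ and $r=2\ell+2$. Then $a=b=s=s'=1$ and $\mathcal{F}(1,1)=\{1\}$. So $\CN^r_{pq}=2$, and $\res$ is surjective with a one-dimensional kernel.

For $\ell=0$ we can write down a basis. There is a homomorphism $d:V^2\to V^0$ with kernel $J(2)\cong L(4)$, sending $g\in M(2)=\g$ to $g(-1)\mathbf{1}$ (see \cite[Section 3]{MY1}). If $Y$ is the action of $V^0$ on $V^2$, then
\[
\Y^1(w,x)w'=Y(dw,x)w',\qquad\Y^2(w,x)w'=\exp(xL(-1))Y(dw',-x)w
\]
are non-zero intertwining operators of type $\binom{V^2}{V^2\,V^2}$. The first vanishes for all $w\in J(2)$. The second does not, because $\g$ acts non-trivially on $J(2)$. So they are linearly independent.
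\end{exam}

\begin{exam}
Take $p=q=\ell+1$, so that $a=b=1$ and $s=s'=0$. Then $\CN^r_{pq}=c^r_{pq}$ for all $r$, and $d_1=e$, $d_2=0$. Thus $\res$ is zero for even $r\leq\ell$, and is an isomorphism for even $r$ with $\ell<r\leq2\ell+2$. The case $r=0$ is the counterexample in \cite[Section 8]{MY1}.
\end{exam}

\begin{exam}
Take $\ell=0$, $p=q=3$ and $r=2$. Then $J(2)\cong L(4)$ and $M(4)$ occurs in $M(3)\otimes M(3)$, so even \eqref{criterion} fails. But $a=b=2$, $s=s'=0$, $r+1=2e-1$ and $d_2=0$. By Theorem \ref{sl2}, $\res$ is an isomorphism of one-dimensional spaces. So none of these sufficient conditions is necessary.
\end{exam}

\begin{exam}
Take $\g=\mathfrak{sl}(3,\C)$, $\ell=2$ and $\lambda=\mu=\nu=\theta$. The weight $2\theta$ lies in the alcove adjacent to the fundamental one, and $\operatorname{ch}T(2\theta)=\operatorname{ch}M(2\theta)+\operatorname{ch}M(\theta)$. Comparing characters gives
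\[
\Delta(\theta)\otimes\Delta(\theta)\cong T(2\theta)\oplus T(3\omega_1)\oplus T(3\omega_2)\oplus T(\theta)\oplus T(0),
\]
where $\omega_1,\omega_2$ are the fundamental weights. By Theorem \ref{lifting}, $\CN^\theta_{\theta\theta}=c^\theta_{\theta\theta}=2$, but $\res$ has rank $1$. So exactly one line in the two-dimensional space $\Hom_\g(\g\otimes\g,\g)$ extends to intertwining operators.
\end{exam}

\end{document}
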